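\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vr}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Semi-classical states of a nonlinear Dirac-Klein-Gordon system with arbitrary coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a self-interacting Dirac field coupled to a massive scalar field by a Yukawa term. Ding and Xu proved that, for a small coupling constant, semi-classical ground states exist and concentrate at the maxima of the nonlinear potential. We prove this for every coupling constant when the frequency is non-positive or positive and small, under weaker hypotheses on the potential and the nonlinearity. For every frequency in the gap and every coupling constant we also construct solutions concentrating at local maxima of a sufficiently regular potential. The ground states are found by minimizing a convex functional over the potentials for which the Dirac operator has a kernel.
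\end{abstract}

\section{Introduction and main results}

This paper is about standing waves of the system
\begin{equation}\label{time}
\left\{\begin{aligned}
&i\frac{\hbar}{c}\partial_t\psi+i\hbar\,\alpha\cdot\nabla\psi-a\beta\psi-\lambda\phi\beta\psi=W(x)g(|\psi|)\psi,\\
&\frac{\hbar^2}{c^2}\partial_t^2\phi-\hbar^2\Delta\phi+M\phi=4\pi\lambda\,(\beta\psi)\cdot\psi
\end{aligned}\right.
\end{equation}
on $\R\times\R^3$, in which a spinor $\psi\in\C^4$ and a scalar field $\phi\in\R$ interact with coupling constant $\lambda>0$. The constants $a,M>0$ are determined by the two masses, $u\cdot v$ is the Hermitian product of $\C^4$, and $\alpha\cdot\nabla=\sum_k\alpha_k\partial_k$, where
\[
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix}
\]
and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. With $\vr=\hbar$, $\psi=e^{-ic\omega t/\hbar}\varphi(x)$ and $\phi=\phi(x)$, the system becomes
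\begin{equation}\label{stat}
\left\{\begin{aligned}
&i\vr\,\alpha\cdot\nabla\varphi-a\beta\varphi+\omega\varphi-\lambda\phi\beta\varphi=W(x)g(|\varphi|)\varphi,\\
&-\vr^2\Delta\phi+M\phi=4\pi\lambda\,(\beta\varphi)\cdot\varphi .
\end{aligned}\right.
\end{equation}
A \emph{ground state} is a nontrivial solution of least energy among all nontrivial solutions.

Without self-interaction, standing waves with $\omega\in(-a,0)$ were found by Esteban, Georgiev and S\'er\'e \cite{EGS}; see \cite{CN} for solutions of prescribed charge. The semi-classical limit $\vr\to0$ of \eqref{stat} was studied by Ding and Xu \cite{DX}. They showed that there is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, ground states exist for small $\vr$ and, if $\nabla W$ is bounded, concentrate at the maxima of $W$. The restriction on $\lambda$ comes from the Yukawa energy, which is not convex. It is cut off in \cite{DX}, and $\lambda$ is taken so small that the functional remains concave on the negative spectral subspace. Multiplicity results, including critical growth, were obtained later by Ding, Yu and Dong \cite{DYD}, again by means of a cut-off. We know of no concentration result for \eqref{stat} that allows an arbitrary coupling constant.

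Set $b=\inf W$ and $m=\sup W$. We use the following hypotheses.
\begin{itemize}
\item[$(W_0)$] $W\in C(\R^3)\cap L^\infty(\R^3)$ and $b>0$.
\item[$(W_1)$] $W_\infty:=\limsup_{|x|\to\infty}W(x)<m$.
\item[$(G)$] $g\in C[0,\infty)$ is nondecreasing, $g(0)=0$, $g(s)>0$ for $s>0$, and $g(s)\to\infty$, $g(s)/s\to0$ as $s\to\infty$.
\end{itemize}
Together, $(W_0)$ and $(W_1)$ are the hypothesis $(P_0)$ of \cite{DX}. Condition $(G)$ is weaker than $(G_1)$--$(G_2)$ of \cite{DX}: it requires no differentiability, no power bounds and no Ambrosetti-Rabinowitz condition. It admits, for instance, $\log(1+s)$ and $s/\log(e+s)$. Let $\sC=\{x: W(x)=m\}$. The limit system is
\begin{equation}\label{limit}
\left\{\begin{aligned}
&i\alpha\cdot\nabla u-a\beta u+\omega u-\lambda V\beta u=\mu\,g(|u|)u,\\
&-\Delta V+MV=4\pi\lambda\,(\beta u)\cdot u .
\end{aligned}\right.
\end{equation}

\begin{Thm}\label{T1}
Assume $\omega\in(-a,a)$, $(W_0)$, $(W_1)$ and $(G)$. There is $\lambda^*(\omega)\in(0,\infty]$, depending also on $a,M,m,g$, with
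\[
\lambda^*(\omega)=\infty\quad\text{for }-a<\omega\le0,\qquad \lambda^*(\omega)\to\infty\quad\text{as }\omega\downarrow0,
\]
such that for each $\lambda\in(0,\lambda^*(\omega))$ and all small $\vr>0$:
\begin{enumerate}
\item System \eqref{stat} has a ground state, and all ground states lie in $\bigcap_{2\le q<\infty}W^{1,q}(\R^3,\C^4)\times C^2(\R^3,\R)$.
\item The ground states form a compact subset of $H^1\times H^1$.
\item Let $(\varphi_\vr,\phi_\vr)$ be any ground states and $x_\vr$ any maximum point of $|\varphi_\vr|$.
\begin{itemize}
\item[$(i)$] As $\vr\to0$, $\dist(x_\vr,\sC)\to0$. Every sequence $\vr\to0$ has a subsequence along which $(\varphi_\vr,\phi_\vr)(\vr\,\cdot+x_\vr)$ converges in $H^1\times H^1$ to a ground state of \eqref{limit} with $\mu=m$.
\item[$(ii)$] For each $0<c<\sqrt{a^2-\omega^2}$ there is $C$, independent of $\vr$, such that $|\varphi_\vr(x)|\le C\exp(-c|x-x_\vr|/\vr)$.
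\end{itemize}
\end{enumerate}
\end{Thm}

Theorem \ref{T1} contains the main theorem of \cite{DX} and does not need a bound on $\nabla W$. It removes the restriction on $\lambda$ for all $\omega\le0$, which includes the frequencies of \cite{EGS}. Our second result has no restriction on either $\lambda$ or $\omega$. In it, $(W_1)$ is replaced by a local condition.
\begin{itemize}
\item[$(W_2)$] There is a bounded open set $\Lambda$ such that $W\in C^1(\Lambda)$, $\max_{\partial\Lambda}W<m_\Lambda:=\max_{\overline\Lambda}W$, and every interval $(m_\Lambda-\delta,m_\Lambda)$ contains a regular value of $W|_\Lambda$.
\end{itemize}
By Sard's theorem the last requirement is automatic if $W\in C^3(\Lambda)$. Let $\sC_\Lambda=\{x\in\Lambda: W(x)=m_\Lambda\}$. If $W\in C^3$ satisfies $(W_1)$, then $(W_2)$ holds for a large ball $\Lambda$, and $\sC_\Lambda=\sC$.

\begin{Thm}\label{T2}
Assume $(W_0)$, $(W_2)$ and $(G)$, and let $\omega\in(-a,a)$ and $\lambda>0$ be arbitrary. There is an integer $N$ such that, for all small $\vr>0$, there are a nontrivial solution $(\varphi_\vr,\phi_\vr)\in\bigcap_{2\le q<\infty}W^{1,q}\times C^2$ of \eqref{stat} and points $x_\vr^1,\dots,x_\vr^N$, not necessarily distinct, with the following properties.
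\begin{itemize}
\item[$(i)$] For each $j$, $\dist(x_\vr^j,\sC_\Lambda)\to0$. Every sequence $\vr\to0$ has a subsequence along which $(\varphi_\vr,\phi_\vr)(\vr\,\cdot+x_\vr^j)$ converges, locally uniformly and weakly in $H^1\times H^1$, to a nontrivial solution of \eqref{limit} with $\mu=m_\Lambda$.
\item[$(ii)$] For each $0<c<\sqrt{a^2-\omega^2}$ there is $C$, independent of $\vr$, such that $|\varphi_\vr(x)|\le C\sum_j\exp(-c|x-x_\vr^j|/\vr)$.
\end{itemize}
\end{Thm}

One question is left open. For $\omega>0$ and $\lambda\ge\lambda^*(\omega)$ we do not know whether the conclusions of Theorem \ref{T1} hold. In particular, we do not claim that the solutions of Theorem \ref{T2} are ground states or have a single peak.

Putting $u(x)=\varphi(\vr x)$, $S(x)=\lambda\phi(\vr x)$, $\kappa=(16\pi\lambda^2)^{-1}$ and
\[
H=i\alpha\cdot\nabla-a\beta+\omega,\qquad \rho_u=(\beta u)\cdot u,
\]
we rewrite \eqref{stat} as
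\begin{equation}\label{sys}
Hu-S\beta u=w(x)g(|u|)u,\qquad 4\kappa(-\Delta S+MS)=\rho_u
\end{equation}
with $w=W_\vr:=W(\vr\,\cdot)$. The energy of a solution is a convex function of the two potentials $S$ and $P=wg(|u|)$. To prove Theorem \ref{T1} we minimize this function over all pairs $(S,P)$ for which $H-S\beta-P$ has a kernel.

Solutions of nonlinear Dirac equations have been obtained from such Keller-type problems before. Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV} treated electrostatic potentials by the Birman-Schwinger principle, and Gontier and Van Den Bosch \cite{GV} treated Lorentz scalar potentials and the Soler equation. In our problem the two kinds of potential compete, and $S$ may change sign. The main points are that a minimizer with $P\ne0$ yields a ground state, whatever the dimension of the kernel, and that $P\neq0$ whenever $\omega\le0$.

Theorem \ref{T2} rests on a penalization in the manner of del Pino and Felmer \cite{dPF}, and on a local Pohozaev identity as in Chen and Wang \cite{CW}. For Dirac equations without the field $\phi$, see \cite{DX2,WZ,BX}. To handle the nonlocal term we write it as a maximum over $S$ and penalize $S$ inside this maximum.

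Section \ref{S2} sets up the minimization problem and proves the a priori estimates. Section \ref{S3} treats the minimizers, the limit equation and the penalized problem. The two theorems are proved in Section \ref{S4}.

\section{The variational framework}\label{S2}

From now on $\omega\in(-a,a)$, $(W_0)$ and $(G)$ are assumed. A \emph{weight} is a continuous function $w$ on $\R^3$ with $b\le w\le m$.

\subsection{The functional setting and notations}

We write $|\cdot|_q$ for the $L^q$-norm and $(\cdot,\cdot)_2$ for the $L^2$-product. The operator $H$ is self-adjoint on $H^1(\R^3,\C^4)$ with spectrum $\R\setminus(\omega-a,\omega+a)$. Let $E=H^{1/2}(\R^3,\C^4)$ with the norm $\|u\|=\big||H|^{1/2}u\big|_2$, and let $E=E^+\oplus E^-$, $u=u^++u^-$, be the splitting according to the sign of $H$. Then $H:E\to E^*$ is an isometric isomorphism. The space $E$ embeds into $L^q$ for $2\le q\le3$, and compactly into $L^q_{loc}$ for $q<3$. With $\nu=a-|\omega|$, multiplication by a matrix function $U=U_1+U_2$ satisfies
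\begin{equation}\label{mult}
\|U\|_{E\to E^*}\le\nu^{-1}|U_1|_\infty+C_*|U_2|_3 ,
\end{equation}
where $C_*$ is a Sobolev constant. By approximation, multiplication by an $L^3$ function is compact from $E$ to $E^*$, from $H^1$ to $L^2$, and from $L^2$ to $H^{-1}$.

For real $S$ let $\|S\|_{H^1}^2=\int(|\nabla S|^2+MS^2)$. For $u\in E$ let $S_u\in H^1$ solve the second equation of \eqref{sys}. Then
\begin{equation}\label{Gamma}
\Gamma(u):=\kappa\|S_u\|_{H^1}^2=\max_{S\in H^1}\Big(\frac12\int S\rho_u-\kappa\|S\|_{H^1}^2\Big)\le C\|u\|^4,
\end{equation}
and $S_u$ is the only maximizer. Put $G(s)=\int_0^sg(t)t\,dt$ and $\wh G(s)=\frac12g(s)s^2-G(s)$. The solutions of \eqref{sys} are the pairs $(u,S_u)$ with $u$ a critical point of the energy
\[
\Phi_w(u)=\frac12\big(\|u^+\|^2-\|u^-\|^2\big)-\Gamma(u)-\int wG(|u|),\qquad \Phi_w\in C^1(E,\R).
\]

For $\mu>0$ and $q\ge0$ define
\[
F_\mu(q)=\sup_{s\ge0}\Big(\frac12qs^2-\mu G(s)\Big).
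\]

\begin{Lem}\label{LF}
$F_\mu(q)$ is finite and continuous, convex and increasing in $q$, and $F_\mu(0)=0$. For $q>0$ it is positive and strictly decreasing in $\mu$. The supremum is attained at $s$ if and only if $q=\mu g(s)$, so that $F_\mu(\mu g(s))=\mu\wh G(s)$. Moreover,
\[
\lim_{q\to0}F_\mu(q)/q=0,\qquad\lim_{q\to\infty}F_\mu(q)/q^3=\infty .
\]
In particular $\wh G(s)>0$ for $s>0$, and $\wh G(s)\to\infty$ as $s\to\infty$.
\end{Lem}

\begin{proof}
The function to be maximized is $\int_0^s(q-\mu g(t))t\,dt$, which gives the description of the maximizers $s_q$. For $q>0$ we have $s_q>0$ and $G(s_q)>0$, whence the strict monotonicity in $\mu$. As $q\to0$ we have $s_q\to0$, and $F_\mu(q)\le qs_q^2/2$. Given $T>0$, we have $\mu g(Tq)\le q/2$ for large $q$, and the choice $s=Tq$ gives $F_\mu(q)\ge T^2q^3/4$. The other assertions are immediate.
\end{proof}

Let $\sP$ be the convex set of pairs $(S,P)$ with $S\in H^1(\R^3,\R)$, $P\ge0$ measurable and $\int F_m(P)<\infty$. For a weight $w$ define the convex functional
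\[
\cC_w(S,P)=\kappa\|S\|_{H^1}^2+\int F_{w(x)}(P(x))\,dx\ \ge\ \cC_m(S,P).
\]
If $\int F_m(P)\le K$, then for $\delta,T>0$
\begin{equation}\label{split}
|\{P>\delta\}|\le\frac K{F_m(\delta)},\qquad\int_{P>T}P^3\le K\eta(T),
\end{equation}
where $\eta(T)=\sup_{q>T}q^3/F_m(q)\to0$ as $T\to\infty$. Hence, for $(S,P)\in\sP$, the map $S\beta+P:E\to E^*$ is compact, and $H-S\beta-P$ is Fredholm of index zero. When $P=0$, the operator $H-S\beta$ is also self-adjoint in $L^2$, with domain $H^1$ and the same essential spectrum as $H$. Its kernel in $E$ lies in $H^1$, because $Su\in L^2$ for $u\in E$. We set
\begin{gather*}
\sR=\{(S,P)\in\sP:\ \ker(H-S\beta-P)\ne\{0\}\},\\
e(w)=\inf_{\sR}\cC_w,\qquad e_*=\inf\{\kappa\|S\|_{H^1}^2:\ (S,0)\in\sR\},
\end{gather*}
with $\inf\emptyset=\infty$. Note that $\sR$ does not depend on $w$ or $\lambda$.

\subsection{Technical results}

\begin{Lem}\label{Lenergy}
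If $(u,S)$ is a nontrivial solution of \eqref{sys} and $P=wg(|u|)$, then $(S,P)\in\sR$ and
\[
\Phi_w(u)=\kappa\|S\|_{H^1}^2+\int w\wh G(|u|)=\cC_w(S,P)\ge e(w).
\]
\end{Lem}

\begin{proof}
Compute $\Phi_w(u)-\frac12\Phi_w'(u)u$, using $\Gamma'(u)u=4\Gamma(u)$ and Lemma \ref{LF}.
\end{proof}

\begin{Lem}\label{Lcomp}
Let $\cC_m(S_n,P_n)\le K$, let $\{v_n\}$ be bounded in $E$, and suppose that $(H-S_n\beta-P_n)v_n\to0$ in $E^*$.
\begin{itemize}
\item[$(1)$] Given $y_n\in\R^3$, along a subsequence $(S_n,P_n,v_n)(\cdot+y_n)$ converges weakly in $H^1\times L^3_{loc}\times E$ to some $(S,P,v)$ with $(S,P)\in\sP$ and $(H-S\beta-P)v=0$. If $w_n,w$ are weights and $(w_n(\cdot+y_n)-w)_+\to0$ locally uniformly, then
\[
\cC_w(S,P)\le\liminf\cC_{w_n}(S_n,P_n).
\]
\item[$(2)$] If $\inf\|v_n\|>0$, the $y_n$ and the subsequence can be chosen so that $v\ne0$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) We may take $y_n=0$. By \eqref{split}, $\{P_n\}$ is bounded in $L^3_{loc}$. Since $v_n\to v$ in $L^{3/2}_{loc}$, the equation passes to the limit in distributions. For bounded measurable $s\ge0$ with bounded support,
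\[
\liminf\int F_{w_n}(P_n)\ge\liminf\int\Big(\frac12P_ns^2-w_nG(s)\Big)\ge\int\Big(\frac12Ps^2-wG(s)\Big).
\]
The supremum of the right side over $s$ is $\int F_w(P)$. This proves the inequality, and the case $w_n=w=m$ shows that $(S,P)\in\sP$.

(2) Otherwise $\sup_y\int_{B_1(y)}|v_n|^2\to0$, and $v_n\to0$ in $L^{12/5}$ by Lions' vanishing lemma \cite{Lions}. The functions $S_n$ and $P_n\one_{\{\delta<P_n\le T\}}$ are bounded in $L^4$, so their products with $v_n$ tend to $0$ in $L^{3/2}\subset E^*$. By \eqref{mult} and \eqref{split},
\[
\|v_n\|=\|Hv_n\|_{E^*}\le o(1)+\big(\nu^{-1}\delta+C_*(K\eta(T))^{1/3}\big)\|v_n\|.
\]
This is impossible for $\delta$ small and $T$ large.
\end{proof}

The next lemma is a form of the Birman-Schwinger principle.

\begin{Lem}\label{LBS}
Let $S\in H^1$ with $(S,0)\notin\sR$, and let $P\ge0$ be bounded with bounded support. Suppose that some $f\in L^2\setminus\{0\}$ vanishes on $\{P=0\}$ and satisfies
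\[
\big((H-S\beta)^{-1}f,f\big)_2\ge\int_{P>0}\frac{|f|^2}P .
\]
Then $(S,tP)\in\sR$ for some $t\in(0,1]$. In particular $e(w)\le\cC_w(S,P)$ for every weight $w$.
\end{Lem}

\begin{proof}
The operator $P^{1/2}(H-S\beta)^{-1}P^{1/2}$ is compact and self-adjoint in $L^2$. Testing it with $P^{-1/2}f$, we see that it has an eigenvalue $k\ge1$. If $h$ is a corresponding eigenfunction, then $v=(H-S\beta)^{-1}P^{1/2}h$ is nonzero and $(H-S\beta)v=k^{-1}Pv$.
\end{proof}

We next give estimates that apply both to \eqref{sys} and to the penalized system. Call $(u,S)\in E\times H^1$ \emph{$K$-admissible} if $u\ne0$ and there are measurable functions $0\le P\le mg(|u|)$ and $0\le Q\le K$ such that
\begin{gather*}
(H-S\beta-P)u=0,\qquad4\kappa(-\Delta+M+Q)S=\rho_u,\\
\kappa\|S\|_{H^1}^2+\int\wh G(|u|)\le K .
\end{gather*}
In the next two lemmas the constants depend on $K$ but not on the pair.

\begin{Lem}\label{Lreg}
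For each $q\in[2,\infty)$, the $K$-admissible pairs form a bounded set in $W^{1,q}\times W^{2,q}$. They satisfy
\begin{equation}\label{Yuk}
|S|\le(4\kappa)^{-1}Y*|u|^2,\qquad Y(x)=e^{-\sqrt M|x|}/(4\pi|x|).
\end{equation}
\end{Lem}

\begin{proof}
Inequality \eqref{Yuk} follows from the weak maximum principle, as $Q\ge0$ and $|\rho_u|\le|u|^2$. Since $F_m(P)\le m\wh G(|u|)$, the values $\cC_m(S,P)$ are bounded.

Suppose that $\|u_n\|\to\infty$ for some admissible pairs. By Lemma \ref{Lcomp}, translates of $u_n/\|u_n\|$ converge a.e.\ to a nonzero limit along a subsequence. Fatou's lemma then gives $\int\wh G(|u_n|)\to\infty$, a contradiction. So $\|u\|\le C$.

By Mikhlin's theorem $H^{-1}:L^q\to W^{1,q}$ is bounded for $1<q<\infty$. Hence $H^{-1}U_2$ has norm at most $C_r|U_2|_3$ on $L^r$ for $3/2<r<\infty$. Fix $r\in[3,\infty)$. By \eqref{split} and the bound on $|S|_6$, we can write $S\beta+P=U_1+U_2$, where $|U_1|_\infty\le C$ and $H^{-1}U_2$ has norm at most $1/2$ on both $L^3$ and $L^r$. Now $u-H^{-1}U_2u=H^{-1}U_1u$, and the right side is bounded in $W^{1,3}\subset L^3\cap L^r$. The Neumann series gives $|u|_r\le C$.

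It follows that $|Hu|\le C(|S||u|+|u|+|u|^2)$ is bounded in $L^4$. So $u$ is bounded in $W^{1,4}\subset L^\infty$, and $S$ is bounded in $L^\infty$ by \eqref{Yuk}. The two equations now give the assertion.
\end{proof}

Let $c_\omega=\sqrt{a^2-\omega^2}$. Since
\[
H^{-1}=(i\alpha\cdot\nabla-a\beta-\omega)(-\Delta+c_\omega^2)^{-1},
\]
the kernel of $H^{-1}$ is bounded by $k(x)=C(|x|^{-1}+|x|^{-2})e^{-c_\omega|x|}$. For $0<c<c_\omega$ define $\delta_c>0$ by $\delta_c\int k(x)e^{c|x|}dx=1/2$. For an admissible pair put
\[
Z_c=\{x:\ |S(x)|+mg(|u(x)|)\ge\delta_c\},\qquad Z=Z_{c_\omega/2}.
\]

\begin{Lem}\label{Ldecay}
The $K$-admissible pairs have the following properties.
\begin{itemize}
\item[$(1)$] $Z\neq\emptyset$ and $|u|_\infty\ge C^{-1}$. The set $Z$ is covered by at most $N=N(K)$ unit balls with centers in $Z$.
\item[$(2)$] Let $d=\dist(\cdot,Z)$. Then $|u|\le C_ce^{-cd}$ for each $0<c<c_\omega$, and $|S|+|\nabla S|\le Ce^{-c_0d}$ for some $c_0>0$.
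\item[$(3)$] Let $(u_n,S_n)$ be $K$-admissible, and let $z_n$ be a point of the corresponding set $Z_n$ or a maximum point of $|u_n|$. Along a subsequence, $(u_n,S_n)(\cdot+z_n)$ converges locally uniformly and weakly in $H^1\times H^1$ to a pair $(u,S)$ with $u\ne0$.
\end{itemize}
\end{Lem}

\begin{proof}
We have $|u|\le k*((|S|+P)|u|)$. If $Z_c$ were empty, this would give $|u|_\infty\le\frac12|u|_\infty$. So $Z_c\ne\emptyset$, and \eqref{Yuk} gives the lower bound for $|u|_\infty$. By Lemma \ref{Lreg}, $u$ and $S$ are uniformly H\"older continuous. Thus $\int_{B_{1/2}(z)}(|u|^2+S^2)\ge C^{-1}$ for $z\in Z$, and a maximal $1$-separated subset of $Z$ has boundedly many points. This proves (1).

Let $\chi=\exp(c\min\{\dist(\cdot,Z_c),L\})$ with $L>0$. Then $\chi(x)\le e^{c|x-y|}\chi(y)$, and $\chi=1$ on $Z_c$. Splitting the convolution into the parts over $Z_c$ and over its complement, we get $|\chi u|_\infty\le C_c+\frac12|\chi u|_\infty$. Letting $L\to\infty$ gives $|u|\le2C_ce^{-c\dist(\cdot,Z_c)}$. The case $c=c_\omega/2$, together with \eqref{Yuk} and the interior gradient estimate, gives the bound for $S$ and $\nabla S$. It also shows that each $Z_c$ lies within a bounded distance of $Z$, and (2) follows.

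The convergence in (3) comes from Lemma \ref{Lreg}. If $u=0$, then $u_n(z_n)\to0$, and $S_n(z_n)\to0$ by \eqref{Yuk} and dominated convergence. This contradicts the choice of $z_n$.
\end{proof}

\section{Preliminary results}\label{S3}

\subsection{From optimal potentials to ground states}

\begin{Prop}\label{Pkey}
Let $w$ be a weight with $e(w)<e_*$, and let $(S,P)\in\sR$ attain $e(w)$. Then \eqref{sys} has a nontrivial solution $(u,S)$ with $P=wg(|u|)$. It is a ground state, and its energy is $e(w)$.
\end{Prop}

\begin{proof}
Write $e=e(w)$. We have $e>0$, because $(0,0)\notin\sR$. The set $\mathscr O=\{\cC_w<e\}\subset\sP$ is convex and does not meet $\sR$. As $\kappa\|S\|_{H^1}^2<e_*$, we have $(S,0)\notin\sR$. Hence $P\ne0$ and $(S,0)\in\mathscr O$. Moreover, on the finite-dimensional space $\mathcal N=\ker(H-S\beta-P)$,
\begin{equation}\label{pos}
\int P|v|^2>0\qquad\text{for all }v\in\mathcal N\setminus\{0\},
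\end{equation}
since otherwise $v\in\ker(H-S\beta)$. For $v\in E$ put
\[
\ell_v(S',P')=\frac12\int(S'\rho_v+P'|v|^2).
\]
We claim that
\begin{equation}\label{claim}
\ell_v(S',P')\le\ell_v(S,P)\qquad\text{if }v\in\mathcal N\text{ and }\cC_w(S',P')\le e.
\end{equation}
Replacing $(S',P')$ by $t(S',P')$ and letting $t\uparrow1$, we may suppose that $(S',P')\in\mathscr O$.

Identify $E^*$ with $E$, and regard
\[
L=H-S\beta-P,\qquad A_s=P+s\big((S-S')\beta-P'\big),\quad s\in[0,1],
\]
as bounded self-adjoint operators on $E$. For $t\in(0,1]$, the operator $L+tA_s$ corresponds to the pair
\[
(1-t)(S,P)+t\big[(1-s)(S,0)+s(S',P')\big].
\]
This pair lies in $\mathscr O$ by convexity, so $L+tA_s$ is injective. Let $\Pi$ be the orthogonal projection onto $\mathcal N$ and $\Pi'=1-\Pi$. Since $L$ is invertible on $\mathcal N^\perp$, for small $t$ the Schur complement
\[
\Sigma_{t,s}=t\Pi A_s\Pi-t^2\Pi A_s\Pi'\big(\Pi'(L+tA_s)\Pi'\big)^{-1}\Pi'A_s\Pi=t\Pi A_s\Pi+O(t^2)
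\]
is defined for all $s\in[0,1]$. It is an invertible Hermitian operator on $\mathcal N$ and depends continuously on $s$. By \eqref{pos}, $\Sigma_{t,0}$ is positive definite for small $t$. Hence so is $\Sigma_{t,1}$. Dividing by $t$ and letting $t\to0$, we get $\Pi A_1\Pi\ge0$, which is \eqref{claim}.

Fix $v\in\mathcal N\setminus\{0\}$. The function
\[
t\mapsto\cC_w\big(S_{tv},wg(t|v|)\big)=t^4\Gamma(v)+\int w\wh G(t|v|)
\]
is continuous on $[0,\infty)$, vanishes at $0$ and tends to $\infty$. Choose $t>0$ at which it equals $e$, and put $u=tv$ and $(S',P')=(S_u,wg(|u|))$. By \eqref{Gamma} and Lemma \ref{LF}, $(S',P')$ is the unique maximizer of $\ell_u-\cC_w$. On the other hand, \eqref{claim} gives
\[
(\ell_u-\cC_w)(S,P)\ge(\ell_u-\cC_w)(S',P').
\]
So $(S,P)=(S',P')$. As $u\in\mathcal N$, the pair $(u,S)$ solves \eqref{sys}, and Lemma \ref{Lenergy} finishes the proof.
\end{proof}

\subsection{The limit equation}

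\begin{Lem}\label{Llim}
For each constant $\mu\in[b,m]$, $e(\mu)$ is finite and attained. We have $e_*>0$, and $e_*$ is attained if it is finite. If $e(m)<e_*$, then $e(\mu)>e(m)$ for all $\mu\in[b,m)$.
\end{Lem}

\begin{proof}
Take $f\in C_c^\infty$ with $(H^{-1}f,f)_2>0$. Lemma \ref{LBS} applies with $S=0$ and $P=T\one_{\supp f}$ for large $T$. Hence
\begin{equation}\label{zeroS}
(0,P_0)\in\sR\quad\text{for some bounded }P_0\text{ with bounded support},
\end{equation}
and $e(\mu)<\infty$. Lemma \ref{Lcomp}, applied to minimizing sequences and normalized elements of their kernels, shows that both infima are attained when finite. Since $(0,0)\notin\sR$, it follows that $e_*>0$.

Let $(S,P)$ attain $e(\mu)$, with $\mu<m$. If $P=0$, then $e(\mu)\ge e_*>e(m)$. If $P\neq0$, then $e(\mu)>\cC_m(S,P)\ge e(m)$ by Lemma \ref{LF}.
\end{proof}

When the frequency varies we write $e(w;\omega)$ and $e_*(\omega)$.

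\begin{Lem}\label{Lupper}
Suppose that $e(m;\omega)<e_*(\omega)$. If $\omega_n\to\omega$ and the weights $w_n$ tend to $m$ locally uniformly, then $\limsup e(w_n;\omega_n)\le e(m;\omega)$.
\end{Lem}

\begin{proof}
Let $(u,S,P)$ be given by Lemma \ref{Llim} and Proposition \ref{Pkey} for $w=m$. Then $(S,0)\notin\sR$, and $P$ is bounded by Lemma \ref{Lreg}. The function $f=Pu$ satisfies $(H-S\beta)^{-1}f=u$. Take a ball $B$ on which $u\not\equiv0$, and put $P_\delta=P+\delta\one_B$ for $\delta>0$. Then
\[
\big((H-S\beta)^{-1}f,f\big)_2=\int_{P>0}\frac{|f|^2}P>\int_{P_\delta>0}\frac{|f|^2}{P_\delta}.
\]
The strict inequality between the outer terms persists when $f$ and $P_\delta$ are multiplied by $\one_{B_R}$ with $R$ large. It then persists when $\omega$ is replaced by $\omega_n$ with $n$ large. By Lemma \ref{LBS},
\[
\limsup e(w_n;\omega_n)\le\lim\cC_{w_n}(S,P_\delta\one_{B_R})\le\cC_m(S,P_\delta).
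\]
Now let $\delta\to0$.
\end{proof}

\subsection{Estimates on the least energy}

We define the threshold of Theorem \ref{T1} by
\[
\lambda^*(\omega)=\sup\{\lambda>0:\ e(m)<e_*\}.
\]

\begin{Prop}\label{Pthr}
We have $\lambda^*(\omega)>0$, and $e(m)<e_*$ for all $\lambda<\lambda^*(\omega)$. Moreover, $\lambda^*(\omega)=\infty$ for $\omega\le0$, and $\lambda^*(\omega)\to\infty$ as $\omega\downarrow0$.
\end{Prop}

\begin{proof}
The quotient $e_*/\kappa$ is positive and independent of $\lambda$. The quotient
\[
e(m)/\kappa=\inf_{\sR}\Big(\|S\|_{H^1}^2+16\pi\lambda^2\int F_m(P)\Big)
\]
is nondecreasing in $\lambda$, and tends to $0$ as $\lambda\to0$ by \eqref{zeroS}. This gives the first two assertions.

Let $\omega\le0$ and let $\lambda>0$ be arbitrary. To prove $e(m)<e_*$ we may assume that $e_*<\infty$. Let $S$ attain $e_*$, and for $t\in[0,1]$ put
\[
D_t=i\alpha\cdot\nabla-(a+tS)\beta,\qquad H_t=D_t-|\omega|=H-tS\beta .
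\]
The unitary matrix $\left(\begin{smallmatrix}0&-iI\\ iI&0\end{smallmatrix}\right)$ anticommutes with $\beta$ and with each $\alpha_k$, so the spectrum $\sigma(D_t)$ is symmetric about $0$. Thus $d(t)=\dist(0,\sigma(D_t))$ belongs to $\sigma(D_t)$. The function $d$ is continuous, because the resolvents are continuous in norm, and $d(0)=a$.

For $t<1$ we have $(tS,0)\notin\sR$ by minimality, so $d(t)\ne|\omega|$. By continuity $r_t:=d(t)-|\omega|>0$. Therefore
\[
r_t\in\sigma(H_t),\qquad\|H_t^{-1}\|_{L^2\to L^2}=1/r_t .
\]
If $v\in\ker H_1$ and $|v|_2=1$, then $r_t\le|H_tv|_2=(1-t)|Sv|_2$. So for $t$ near $1$, $r_t$ is an eigenvalue of $H_t$. Let $v_t$ be a corresponding eigenfunction with $|v_t|_2=1$.

We have $v_t=tH^{-1}S\beta v_t+r_tH^{-1}v_t$, and $H^{-1}S\beta$ is compact in $L^2$. Hence there is a fixed ball $B$ such that $|v_t-\one_Bv_t|_2\le1/5$ for $t$ near $1$. For $f=\one_Bv_t$ it follows that
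\[
(H_t^{-1}f,f)_2\ge\frac1{r_t}\Big(1-\frac25-\frac1{25}\Big)\ge\int\frac{|f|^2}{2r_t}.
\]
We apply Lemma \ref{LBS} to the pair $(tS,2r_t\one_B)$. Since $F_m(q)=o(q)$ as $q\to0$,
\[
e(m)\le t^2e_*+|B|F_m(2r_t)=e_*-2(1-t)e_*+o(1-t).
\]
The right side is less than $e_*$ for $t$ near $1$. So $\lambda^*(\omega)=\infty$.

Finally fix $\lambda$ and let $\omega_n\downarrow0$. By Lemma \ref{Lcomp} for the frequency $0$, with $\omega_nv_n$ as the error term, $\liminf e_*(\omega_n)\ge e_*(0)$. By Lemma \ref{Lupper}, $\limsup e(m;\omega_n)\le e(m;0)<e_*(0)$. Hence $\lambda^*(\omega_n)\ge\lambda$ for large $n$.
\end{proof}

\subsection{A penalized problem}\label{Spen}

In this subsection $\lambda$ and $\omega$ are arbitrary, $(W_2)$ holds, and, after a translation, $0\in\sC_\Lambda$. Fix $z\in E^+$ with $\|z\|=1$, and let $E_z=E^-\oplus[0,\infty)z$. We use the following linking theorem; see \cite{BD,LS}, and also \cite[Theorem 3.1 and Lemma 3.2]{DX}.

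\begin{Thm}\label{Tlink}
Let $I(u)=\frac12(\|u^+\|^2-\|u^-\|^2)-\Psi(u)$, where $\Psi\in C^1(E,\R)$ is nonnegative and weakly sequentially lower semicontinuous, and $\Psi'$ is weakly sequentially continuous. Suppose that $R>r>0$, that $\inf\{I(u):u\in E^+,\|u\|=r\}>0$, and that $I(u)\le0$ for $u\in E_z$ with $\|u\|=R$. Then there is a sequence $\{u_n\}$ with
\[
I(u_n)\to c\in\Big(0,\sup_{u\in E_z,\,\|u\|\le R}I(u)\Big],\qquad(1+\|u_n\|)I'(u_n)\to0 .
\]
\end{Thm}

\begin{Lem}\label{LJ}
There is a ball $B_0\subset\R^3$ such that
\[
J(u)=\frac12\big(\|u^+\|^2-\|u^-\|^2\big)-b\int_{B_0}G(|u|)
\]
is nonpositive on $E_z$ outside a bounded set. In particular $C_0:=\sup_{E_z}J<\infty$.
\end{Lem}

\begin{proof}
The set $\mathscr K=\{z+v:v\in E^-,\|v\|\le1\}$ is weakly compact and does not contain $0$. So there is a ball $B_0$ on which no element of $\mathscr K$ vanishes identically. Suppose that $u_n\in E_z$, $J(u_n)>0$ and $\|u_n\|\to\infty$. Then $u_n=t_nv_n$ with $v_n\in\mathscr K$ and $t_n\to\infty$, and we may assume that $v_n\to v\in\mathscr K$ a.e. Since $G(s)/s^2\to\infty$, Fatou's lemma gives $J(u_n)/t_n^2\to-\infty$, a contradiction.
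\end{proof}

The regular values of $W|_\Lambda$ in $(\max_{\partial\Lambda}W,m_\Lambda)$ form an open set. Fix an interval $[m_1,m_2]$ in this set, with $m_1<m_2$, and put
\[
\Omega=\{x\in\Lambda:W(x)\ge m_1\},\qquad\Omega_\vr=\vr^{-1}\Omega .
\]
Then $\Omega$ is a compact subset of $\Lambda$. Let $\theta_0\in(0,1/2)$ be a constant, to be fixed in Lemma \ref{Lsmall}. Take a nondecreasing $\vartheta\in C^1(\R)$ equal to $\theta_0$ on $(-\infty,m_1]$ and to $1$ on $[m_2,\infty)$. Set $\theta_\vr(x)=\vartheta(W(\vr x))$ if $\vr x\in\Lambda$, and $\theta_\vr(x)=\theta_0$ otherwise.

Let $\tau=\nu/8$, $g_\tau=\min\{g,\tau/m\}$ and $G_\tau(s)=\int_0^sg_\tau(t)t\,dt$. Define
\begin{align*}
\mathcal Q_\vr(S)&=\kappa\|S\|_{H^1}^2+\int(\theta_\vr^{-1}-1)(|S|-\tau)_+^2,\\
\wt\Gamma_\vr(u)&=\max_{S\in H^1}\Big(\frac12\int S\rho_u-\mathcal Q_\vr(S)\Big),\\
\wt\Phi_\vr(u)&=\frac12\big(\|u^+\|^2-\|u^-\|^2\big)-\wt\Gamma_\vr(u)-\int W_\vr\big(\theta_\vr G(|u|)+(1-\theta_\vr)G_\tau(|u|)\big).
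\end{align*}
By strict convexity the maximizer $\wt S_u$ is unique. It is the solution of
\begin{equation}\label{penS}
4\kappa(-\Delta+M)S+4(\theta_\vr^{-1}-1)(|S|-\tau)_+\sgn S=\rho_u .
\end{equation}
The left side is a strongly monotone operator, so $u\mapsto\wt S_u$ is locally Lipschitz and bounded on bounded sets. It is weakly sequentially continuous, because \eqref{penS} passes to weak limits. From
\[
\frac12\int\wt S_u(\rho_{u+v}-\rho_u)\le\wt\Gamma_\vr(u+v)-\wt\Gamma_\vr(u)\le\frac12\int\wt S_{u+v}(\rho_{u+v}-\rho_u)
\]
we see that $\wt\Gamma_\vr\in C^1$, with $\wt\Gamma_\vr'(u)=\wt S_u\beta u$. This derivative is weakly sequentially continuous. Also $0\le\wt\Gamma_\vr\le\Gamma$, and $\wt\Gamma_\vr$ is weakly sequentially lower semicontinuous, being a supremum of weakly sequentially continuous functions. Thus $\wt\Phi_\vr$ has the form required in Theorem \ref{Tlink}, and
\[
\wt\Phi_\vr'(u)=(H-\wt S_u\beta-\wt P_u)u,\qquad\wt P_u=W_\vr\big(\theta_\vr g(|u|)+(1-\theta_\vr)g_\tau(|u|)\big).
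\]
Since $\frac12g_\tau(s)s^2\ge G_\tau(s)$, we have
\begin{equation}\label{penE}
\wt\Phi_\vr(u)-\frac12\wt\Phi_\vr'(u)u\ge\mathcal E_\vr(u):=\mathcal Q_\vr(\wt S_u)+b\int\theta_\vr\wh G(|u|).
\end{equation}

\begin{Lem}\label{Lsmall}
One can fix $\theta_0$, independently of $\vr,m_1,m_2$, so that $\mathcal E_\vr(u)\le C_0+1$ implies
\[
\big\|\one_{\R^3\setminus\Omega_\vr}(\wt S_u\beta+\wt P_u)\big\|_{E\to E^*}\le\frac12 .
\]
\end{Lem}

\begin{proof}
All norms in this proof are taken over $\R^3\setminus\Omega_\vr$, where $\theta_\vr=\theta_0$, and $C$ does not depend on $\theta_0$. The function $(|\wt S_u|-\tau)_+$ has $L^2$-norm at most $C\theta_0^{1/2}$ and $L^6$-norm at most $C$. So its $L^3$-norm is at most $C\theta_0^{1/4}$.

Next, $(\wt P_u-\tau)_+\le m\theta_0\,g(|u|)\one_{\{g(|u|)>\tau/m\}}$. By Lemma \ref{LF}, $g(s)^3\le C\wh G(s)$ when $g(s)>\tau/m$. Hence
\[
|(\wt P_u-\tau)_+|_3^3\le C\theta_0^3\int\wh G(|u|)\le C\theta_0^2 .
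\]
By \eqref{mult}, the operator norm is at most $2\tau/\nu+C\theta_0^{1/4}=1/4+C\theta_0^{1/4}$.
\end{proof}

\begin{Lem}\label{Lpen}
For all small $\vr$, $\wt\Phi_\vr$ has a critical point $u_\vr\ne0$ with $\mathcal E_\vr(u_\vr)\le C_0$. The pair $(u_\vr,\wt S_{u_\vr})$ is $K$-admissible, with $K$ independent of $\vr,m_1,m_2$.
\end{Lem}

\begin{proof}
For small $\vr$ we have $\theta_\vr=1$ on $B_0$, and hence $\wt\Phi_\vr\le J$. By \eqref{Gamma} and $G(s)\le\delta s^2+C_\delta s^3$, the infimum of $\wt\Phi_\vr$ over a small sphere of $E^+$ is positive. Theorem \ref{Tlink} gives a sequence $\{u_n\}$ at a level $c\in(0,C_0]$. Then $\|u_n\|$ stays away from $0$, and $\limsup\mathcal E_\vr(u_n)\le C_0$ by \eqref{penE}. Put $v_n=u_n/\|u_n\|$ and $U_n=\wt S_{u_n}\beta+\wt P_{u_n}$, so that $(H-U_n)v_n\to0$ in $E^*$. We may assume that $v_n\to v$ weakly in $E$ and a.e.

Suppose that $v=0$. The sequence $\int F_m(\wt P_{u_n})\le m\int\wh G(|u_n|)$ is bounded. So $U_n$ is the sum of a uniformly bounded function and a function whose $L^3$-norm is uniformly as small as we please. Since $\Omega_\vr$ is bounded and $v_n\to0$ in $L^2_{loc}$, we get $\one_{\Omega_\vr}U_nv_n\to0$ in $E^*$. Lemma \ref{Lsmall} then gives $1=\|Hv_n\|_{E^*}\le\frac12+o(1)$, which is absurd.

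So $v\ne0$. As $\int\wh G(|u_n|)$ is bounded, Fatou's lemma shows that $\{u_n\}$ is bounded. A subsequence therefore converges weakly to some $u_\vr\ne0$. This limit is a critical point, and $\mathcal E_\vr(u_\vr)\le C_0$ by lower semicontinuity. Finally, $\int\wh G(|u_\vr|)\le C_0/(b\theta_0)$, and \eqref{penS} has the admissible form with $0\le Q\le(\kappa\theta_0)^{-1}$.
\end{proof}

\section{Proof of the main results}\label{S4}

\subsection{Proof of Theorem \ref{T1}}

Assume $(W_1)$ and $\lambda<\lambda^*(\omega)$, so that $e(m)<e_*$. We may suppose that $0\in\sC$.

\subsubsection*{Part 1. Existence}

Since $W_\vr\le m$ and $W_\vr\to m$ locally uniformly, Lemma \ref{Lupper} gives $e(W_\vr)\to e(m)$ as $\vr\to0$. By Lemma \ref{Llim} there is $\vr_0>0$ such that
\begin{equation}\label{gap}
\sup_{0<\vr<\vr_0}e(W_\vr)<\min\{e_*,e(W_\infty)\}.
\end{equation}

\begin{Lem}\label{Lexist}
For $\vr<\vr_0$, system \eqref{sys} with $w=W_\vr$ has a ground state, and its energy is $e(W_\vr)$.
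\end{Lem}

\begin{proof}
Take a minimizing sequence $(S_n,P_n)\in\sR$ for $e(W_\vr)$, and elements $v_n$ of the kernels with $\|v_n\|=1$. Choose $y_n$ as in Lemma \ref{Lcomp}(2). If $|y_n|\to\infty$ along a subsequence, Lemma \ref{Lcomp}(1) with $w=W_\infty$ gives $e(W_\infty)\le e(W_\vr)$, contrary to \eqref{gap}. So $\{y_n\}$ is bounded and we may take $y_n=0$. The weak limit of $(S_n,P_n)$ then lies in $\sR$ and attains $e(W_\vr)$. Now apply Proposition \ref{Pkey}.
\end{proof}

By Lemma \ref{Lenergy} and \eqref{gap}, all ground states with $\vr<\vr_0$ are $K$-admissible for one value of $K$, with $Q=0$. Lemma \ref{Lreg} gives $u\in W^{1,q}$ for $2\le q<\infty$. Then $\rho_u$ is H\"older continuous, and $S\in C^2$ by Schauder theory. This proves assertion 1.

\subsubsection*{Part 2. Compactness and concentration}

Assertions 2 and 3$(i)$ are the two cases of the following lemma.

\begin{Lem}\label{Lconc}
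Let $(u_n,S_n)$ be ground states for $W_{\vr_n}$, where either $\vr_n\equiv\vr<\vr_0$ or $\vr_n\to0$. Let $z_n$ be a maximum point of $|u_n|$. Along a subsequence:
\begin{itemize}
\item[$(1)$] $\vr_nz_n$ converges to a point $y$, and $y\in\sC$ if $\vr_n\to0$.
\item[$(2)$] $Z_n\subset B_R(z_n)$ for some $R$ independent of $n$.
\item[$(3)$] $(u_n,S_n)(\cdot+z_n)$ converges in $H^1\times H^1$ to a ground state of \eqref{sys}, with $w=W(\vr\,\cdot+y)$ in the first case and $w=m$ in the second.
\end{itemize}
\end{Lem}

\begin{proof}
Let $(u,S)$ be the limit given by Lemma \ref{Ldecay}(3), so that $u\ne0$. If $|\vr_nz_n|\to\infty$ along a subsequence, Lemma \ref{Lcomp}(1) gives $e(W_\infty)\le\liminf e(W_{\vr_n})$, contrary to \eqref{gap}. So we may assume that $\vr_nz_n\to y$.

The weights $W_{\vr_n}(\cdot+z_n)$ converge locally uniformly to $w$, where $w=W(\vr\,\cdot+y)$ in the first case and $w\equiv W(y)$ in the second. Hence $(u,S)$ solves \eqref{sys}. By Lemma \ref{Lenergy} and lower semicontinuity,
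\begin{equation}\label{chain}
e(w)\le\kappa\|S\|_{H^1}^2+\int w\wh G(|u|)\le\lim e(W_{\vr_n}).
\end{equation}
In the first case the last term equals $e(w)$, by translation invariance. In the second case it equals $e(m)$, so $W(y)=m$ by Lemma \ref{Llim}. Thus equality holds throughout \eqref{chain} in both cases. It follows that $(u,S)$ is a ground state and that $S_n(\cdot+z_n)\to S$ in $H^1$.

Suppose that $z_n'\in Z_n$ and $|z_n'-z_n|\to\infty$ along a subsequence. By Lemma \ref{Ldecay}(3), a subsequence of $u_n(\cdot+z_n')$ has a limit $u'\ne0$. We could then add $b\int\wh G(|u'|)>0$ to the middle term of \eqref{chain} and keep the second inequality, which is impossible. This proves (2).

By (2) and Lemma \ref{Ldecay}(2), $|u_n(x+z_n)|\le Ce^{-c|x|}$. Dominated convergence in the first equation of \eqref{sys} gives $Hu_n(\cdot+z_n)\to Hu$ in $L^2$. That is, $u_n(\cdot+z_n)\to u$ in $H^1$.
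\end{proof}

\subsubsection*{Part 3. Exponential decay}

Arguing by contradiction from Lemma \ref{Lconc}(2), we find $R>0$ such that $Z\subset B_R(z)$ for all small $\vr$, all ground states $(u,S)$ and all maximum points $z$ of $|u|$. By Lemma \ref{Ldecay}(2), $|u(x)|\le C_ce^{-c|x-z|}$ for each $0<c<c_\omega$. In the original variables, where $x_\vr=\vr z$, this is assertion 3$(ii)$. Together with Proposition \ref{Pthr}, this completes the proof of Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T2}}

We use the notation of Subsection \ref{Spen}. Let $u_\vr$ be given by Lemma \ref{Lpen}, let $S_\vr=\wt S_{u_\vr}$, and let $Z^\vr$ be the set $Z$ of this pair.

\begin{Lem}\label{Lloc}
If $\vr_n\to0$ and $z_n\in Z^{\vr_n}$, then a subsequence of $\vr_nz_n$ converges to a point $y\in\Lambda$ with $W(y)>m_2$.
\end{Lem}

\begin{proof}
Write $u_n,S_n,Z_n$ for the objects at $\vr_n$, and $U_n=S_n\beta+\wt P_{u_n}$. By Lemma \ref{Ldecay}(3) we may assume that $u_n(\cdot+z_n)\to u\ne0$ locally uniformly and weakly in $H^1$.

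Suppose first that $\dist(\vr_nz_n,\Omega)$ stays away from $0$. Let $\psi\in C_c^\infty$. For large $n$, its support does not meet $\Omega_{\vr_n}-z_n$. The functions $U_n$ are uniformly bounded, so Lemma \ref{Lsmall} gives
\[
|(Hu,\psi)_2|=\lim\big|\big(U_n(\cdot+z_n)u,\psi\big)_2\big|\le\tfrac12\|u\|\|\psi\| .
\]
This forces $u=0$, a contradiction. So we may assume that $\vr_nz_n\to y\in\Omega$. Since $[m_1,m_2]$ consists of regular values, it remains to prove that $\nabla W(y)=0$.

Put $L_n=\vr_n^{-1/2}$. The set $Z_n$ is covered by $N$ unit balls. So for large $n$ one of the shells
\[
\{3jL_n\le|x-z_n|<3(j+1)L_n\},\qquad1\le j\le2N+1,
\]
does not meet $Z_n$. For this $j$ take a smooth $\zeta_n$ with $0\le\zeta_n\le1$ and $|\nabla\zeta_n|\le1$, equal to $1$ for $|x-z_n|\le(3j+1)L_n$ and to $0$ for $|x-z_n|\ge(3j+2)L_n$. By Lemma \ref{Ldecay}(2),
\begin{equation}\label{shell}
|u_n|+|S_n|+|\nabla S_n|\le Ce^{-cL_n}\quad\text{on }\supp\nabla\zeta_n
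\end{equation}
for some $c>0$. Also $\vr_nx\to y$ uniformly for $x\in\supp\zeta_n$. Define
\[
\mathcal G(t,s,S)=t\big(\vartheta(t)G(s)+(1-\vartheta(t))G_\tau(s)\big)-\big(\vartheta(t)^{-1}-1\big)(|S|-\tau)_+^2 .
\]
Since $\vartheta'\ge0$ and $G\ge G_\tau\ge0$, we have $\partial_t\mathcal G\ge\theta_0G(s)$ for $t>0$.

Fix $k\in\{1,2,3\}$ and drop the index $n$ for a moment. Multiply the equation $\wt\Phi_\vr'(u)=0$ by $\partial_ku$ and take the real part. Multiply \eqref{penS} by $\frac12\partial_kS$, and add. With $\mathcal G$ evaluated at $(W_\vr,|u|,S)$, we obtain on $\supp\zeta$
\begin{multline*}
\Re(Hu\cdot\partial_ku)+2\kappa(-\Delta S+MS)\partial_kS-\tfrac12\partial_k(S\rho_u)-\partial_k\big[\mathcal G(W_\vr,|u|,S)\big]\\
=-\vr\,(\partial_kW)(\vr x)\,\partial_t\mathcal G .
\end{multline*}
The left side is a divergence. Indeed, for $u\in H^1$ and $S\in H^2$ the identities
\begin{align*}
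2\Re\big((i\alpha\cdot\nabla u)\cdot\partial_ku\big)&=\sum_l\Big(\partial_k\Re(i\alpha_l\partial_lu\cdot u)-\partial_l\Re(i\alpha_l\partial_ku\cdot u)\Big),\\
\Delta S\,\partial_kS&=\operatorname{div}(\partial_kS\,\nabla S)-\tfrac12\partial_k|\nabla S|^2
\end{align*}
hold in distributions, and the remaining terms are derivatives in $x_k$. We integrate against $\zeta_n$ and use \eqref{shell} and Lemma \ref{Lreg}:
\begin{align*}
\vr_n\Big|\int\zeta_n(\partial_kW)(\vr_nx)\,\partial_t\mathcal G\Big|
&\le C\int|\nabla\zeta_n|\big(|u_n||\nabla u_n|+|u_n|^2+|\nabla S_n|^2+S_n^2\big)\\
&\le CL_n^3e^{-cL_n}=o(\vr_n).
\end{align*}
On the other hand, $\partial_t\mathcal G\ge0$ and $\liminf\int\zeta_n\partial_t\mathcal G\ge\theta_0\int G(|u|)>0$. Since $(\partial_kW)(\vr_nx)\to\partial_kW(y)$ uniformly on $\supp\zeta_n$, we conclude that $\partial_kW(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
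Let $\Omega'=\{x\in\Lambda:W(x)>m_2\}$, an open set. By Lemma \ref{Lloc}, the distance from $\vr Z^\vr$ to $\R^3\setminus\Omega'$ is bounded below by a positive constant for small $\vr$. Lemma \ref{Ldecay}(2) then shows that, for small $\vr$,
\[
|S_\vr(x)|\le\tau\quad\text{and}\quad g(|u_\vr(x)|)\le\tau/m\qquad\text{whenever }\vr x\notin\Omega'.
\]
When $\vr x\in\Omega'$ we have $\theta_\vr(x)=1$. So the penalization is inactive everywhere, and $(u_\vr,S_\vr)$ solves \eqref{sys} with $w=W_\vr$. Its regularity follows as in Part 1.

By $(W_2)$ we can repeat the construction with intervals $[m_1^k,m_2^k]$ such that $m_2^k\to m_\Lambda$. The $k$-th construction works for $\vr\le\vr_k$, and we may assume that $\vr_k\downarrow0$. For $\vr\in(\vr_{k+1},\vr_k]$ we take the solution from the $k$-th construction. All these solutions are $K$-admissible with the same $K$, by Lemma \ref{Lpen}, and
\[
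\sup_{z\in Z^\vr}\dist(\vr z,\sC_\Lambda)\to0\qquad\text{as }\vr\to0 .
\]
Let $z_\vr^1,\dots,z_\vr^N\in Z^\vr$ be the centers given by Lemma \ref{Ldecay}(1), with repetitions if necessary, and put $x_\vr^j=\vr z_\vr^j$. Then $W_\vr(\cdot+z_\vr^j)\to m_\Lambda$ locally uniformly, so $(i)$ follows from Lemma \ref{Ldecay}(3). Assertion $(ii)$ follows from Lemma \ref{Ldecay}(2).
\end{proof}

\end{document}
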